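\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,textwidth=157mm,textheight=233mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\QBG}{QBG}
\DeclareMathOperator{\End}{end}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\QG}{\mathbf Q_G}
\newcommand{\Sc}[1]{[\mathcal O^{#1}]}
\newcommand{\Si}[1]{[\mathcal O_{\QG(#1)}]}
\newcommand{\Pieri}{\mathbf P}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\dd}{\mathbf d}
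\newcommand{\vv}[1]{\langle #1\rangle}
\newcommand{\sx}{\mathsf x}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\upprod}{\sideset{}{^{\uparrow}}\prod}
\newcommand{\dnprod}{\sideset{}{^{\downarrow}}\prod}

\title[A short proof of the equivariant quantum $K$-Pieri formula]
{A short proof of the Pieri formula for the torus-equivariant
quantum $K$-theory of flag manifolds of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Naito, Nguyen, and Sagaki expanded the product of a Schubert class and a
single-column Schubert class in the equivariant quantum $K$-theory ring of
$Fl_n$ as a sum over $k$-Pieri chains. We derive their formula directly from
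the Chevalley formula for Schubert divisors and the Yang--Baxter equation for
quantum Bruhat operators. The proof is an induction on the largest row that a
chain may use, and all cancellation in it comes from one telescoping sum.
The nonequivariant Pieri formula is not assumed; it follows by specialization.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $H\subset B$ be the subgroups of diagonal and of upper triangular matrices
in $G=SL_n(\C)$, and put $Fl_n=G/B$. The $H$-equivariant quantum $K$-theory
ring $(QK_H(Fl_n),\star)$ has a basis of opposite Schubert classes $\Sc{w}$,
$w\in S_n$. A Pieri formula describes multiplication by the classes indexed by
\[
 c[k,p]:=s_{k-p+1}\cdots s_k,\qquad 1\le p\le k<n,
\]
where $s_i=(i,i+1)$. In ordinary $K$-theory, such a formula is due to Lenart
and Sottile \cite{LS}. Its quantum version, a sum over $k$-Pieri chains in the
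quantum Bruhat graph, was conjectured by Lenart and Maeno \cite{LeM} and proved
by Naito and Sagaki \cite{NS}. Naito, Nguyen, and Sagaki \cite{NNS} recently
obtained the equivariant version, and our aim is to give a short proof of it.

To state it, write $[k]=\{1,\ldots,k\}$, and let $\Pieri^k(w)$ be the set of
$k$-Pieri chains from $w$ (Definition~\ref{def:pieri}). A chain $\pp$ with
labels $(a_1,b_1),\ldots,(a_L,b_L)$, where $L\ge0$, has an endpoint
$\End(\pp)$, a quantum monomial $Q(\pp)$, and two associated sets
\[
 C(\pp):=\{a_1,\ldots,a_L\},\qquad
 T(\pp):=\{a_j: j<L,\ b_j=b_{j+1},\ a_j>a_{j+1}\}.
\]
With $m=k-p$ and $z=(z_1,\ldots,z_n)$, its coefficient is
\begin{equation}\label{eq:B}
 B_{k,p}(w,\pp;z):=(-1)^{L-p}
 \frac{\prod_{j=1}^{m+1}z_j}{\prod_{i\in[k]\setminus T(\pp)}z_{w(i)}}\,
 [t^{\,p-1-|T(\pp)|}]\,
 \frac{\prod_{i\in[k]\setminus C(\pp)}(1-tz_{w(i)})}{\prod_{j=1}^{m+1}(1-tz_j)},
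\end{equation}
where $[t^j]$ extracts a coefficient of the Laurent expansion at $t=0$.
Let $\varepsilon_1,\ldots,\varepsilon_n$ be the diagonal weights of $H$, and
put $e^{\pm\varepsilon}=(e^{\pm\varepsilon_1},\ldots,e^{\pm\varepsilon_n})$.

\begin{introthm}[{\cite{NNS}; see Theorem~\ref{thm:main}}]\label{thm:intro}
In $QK_H(Fl_n)$, for all $w\in S_n$ and $1\le p\le k<n$,
\begin{equation}\label{eq:main}
 \Sc{w}\star\Sc{c[k,p]}=\Sc{w}+\sum_{\pp\in\Pieri^k(w)}
 B_{k,p}(w,\pp;e^{-\varepsilon})\,Q(\pp)\Sc{\End(\pp)}.
\end{equation}
\end{introthm}

We know of three earlier treatments of this product. The proof in \cite{NNS}
finds the coefficients of a generating function up to integer factors, and
reads off those integers from the nonequivariant formula of \cite{NS}.
Samuel \cite{Sam}, who allows two independent sets of equivariant parameters,
also relies on \cite{NS}. The proof in \cite{NS} is in turn a long induction,
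carried out through bijections between sets of marked chains and an insertion
algorithm. Fan, Guo, Li, and Xiong \cite{FGLX} express the product by storm
diagrams instead of chains. They obtain recursions from left Demazure
operators and the $K$-theoretic Peterson isomorphism, and verify them by a
classification of local configurations. The papers \cite{FGLX,Sam} also treat
positivity and partial flag manifolds, which we do not consider.

Our proof uses three published facts: the criterion for edges of the quantum
Bruhat graph (Section~\ref{sub:notation}), the Chevalley formula for divisors
\eqref{eq:chev}, and the Yang--Baxter equation \eqref{eq:YB}. It needs no
Demazure operators, no presentation of the ring, and no earlier Pieri formula,
and it never reorders the edges of a chain. Setting the equivariant parameters
to $1$ therefore gives a new proof of the formula of \cite{NS} in $QK(Fl_n)$.

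We compare two operators that involve only the positions $1,\ldots,r$ of a
permutation. One, $\sE^r_k$, is built from commuting operators, and for $r=n$
it is a quantum multiplication. The other, $\sM^r_k$, is a weighted sum over
$k$-Pieri chains. We multiply each of them by the operator $\sG$ of
\eqref{eq:G}, and take the coefficient of the equivariant parameter attached to
position $r$. Up to terms in which the entry in position $r$ makes a full turn
around $\Z/n\Z$, this replaces $r$ by $r-1$ in both operators. The procedure is
unitriangular, so the two operators agree. This recursion is the new
ingredient. The generating identity that it proves is the one found in
\cite[\S3]{NNS}, and the plan of proving a Pieri formula by evaluating
elementary symmetric functions at commuting operators comes from
Fomin--Kirillov \cite{FK} and Postnikov \cite{Pos1}.

Section~\ref{sec:pieri} fixes the notation and restates the theorem.
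Section~\ref{sec:proof} reduces the theorem to three propositions, which are
proved in Sections~\ref{sec:mult}, \ref{sec:paths}, and~\ref{sec:EM}.

\smallskip
\noindent\textbf{AI Disclosure.}\enspace
This paper, including its proofs, was written by the AI system Claude.

\section{Equivariant Pieri formula}\label{sec:pieri}

\subsection{Basic notation}\label{sub:notation}
For $x\in S_n$, we call $x(i)$ the entry in position $i$, so that $x(a,b)$ is
$x$ with the entries in positions $a$ and $b$ exchanged. For $a<b$, the quantum
Bruhat graph $\QBG(S_n)$ has an edge $x\to x(a,b)$ with label $(a,b)$ if
$\ell(x(a,b))-\ell(x)$ equals $1$ (a Bruhat edge) or $1-2(b-a)$ (a quantum
edge). We call $a$ the \emph{column} and $b$ the \emph{row} of the edge.
We use the following description \cite[Proposition~3.6]{Len}.

\smallskip
\noindent\textbf{Edge criterion.}
\emph{The edge $x\to x(a,b)$ exists if and only if none of
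$x(a+1),\ldots,x(b-1)$ is met on the way from $x(a)$ to $x(b)$ along the cycle
$1\to2\to\cdots\to n\to1$. It is a quantum edge exactly when $x(a)>x(b)$.}
\smallskip

The \emph{drop} of this edge is the integer in $[n-1]$ congruent to
$x(b)-x(a)$ modulo $n$. All paths are directed. A path $\pp$ has $\ell(\pp)$
edges and last vertex $\End(\pp)$. Its quantum monomial $Q(\pp)=Q^{\qwt(\pp)}$
is the product of $Q_aQ_{a+1}\cdots Q_{b-1}$ over its quantum edges $(a,b)$.

\subsection{Schubert classes and the Chevalley formula}
Let $\Sc{w}$ be the class of the structure sheaf of $\overline{B^-wB/B}$.
These classes are a basis of $QK_H(Fl_n)$ over $R(H)[[Q_1,\ldots,Q_{n-1}]]$,
where $R(H)$ is the representation ring, and $\Sc{\id}=1$. Put
$\varpi_j=\varepsilon_1+\cdots+\varepsilon_j$. For $1\le j<n$, the Chevalley
formula \cite[Theorem~49]{LNS} states that
\begin{equation}\label{eq:chev}
 e^{\varpi_j}\bigl(1-\Sc{s_j}\bigr)\star\Sc{w}
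 =e^{w\varpi_j}\sum_{\pp}(-1)^{\ell(\pp)}Q(\pp)\Sc{\End(\pp)},
\end{equation}
where $\pp$ runs over the paths from $w$ whose labels form a subsequence of
\[
 (1,n),\ldots,(j,n),\ (1,n-1),\ldots,(j,n-1),\ \ldots,\ (1,j+1),\ldots,(j,j+1).
\]
This list is the $(-\varpi_j)$-chain $\Gamma^*(j)$ of \cite[\S2.2]{KLNS}. All
of its walls contain $\varpi_j$, which is why the character in \eqref{eq:chev}
does not depend on $\pp$.

\subsection{Pieri chains}
A \emph{descent} of a path is a pair of consecutive edges $(a,b),(c,b)$ with
$a>c$. The first edge is its \emph{top} and the second is its \emph{bottom}.

\begin{definition}[\cite{LeM}]\label{def:pieri}
Let $1\le k\le n$. A possibly empty path with labels
$(a_1,b_1),\ldots,(a_L,b_L)$ is a \emph{$k$-Pieri chain} if
\begin{itemize}
\item[(P0)] the labels are distinct, and $a_j\le k<b_j$ for all $j$;
\item[(P1)] $b_1\ge\cdots\ge b_L$;
\item[(P2)] if $a_i=a_j$ with $i<j<L$, then $b_j>b_{j+1}$ or $a_j<a_{j+1}$.
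\end{itemize}
\end{definition}

Given (P0) and (P1), condition (P2) says that an edge which repeats an earlier
column is not the top of a descent. The set $C(\pp)$ consists of all columns
of $\pp$, and $T(\pp)$ of the columns of the tops of descents. Any consecutive
part of a $k$-Pieri chain is again a $k$-Pieri chain.

\subsection{Main result}
Let $\Phi\colon QK_H(Fl_n)\to K_H(\QG)$ be Kato's additive isomorphism
\cite{Kat} onto the equivariant $K$-group of the semi-infinite flag manifold,
normalized by $\Phi(e^\lambda Q^\xi\Sc{v})=e^{-\lambda}\Si{vt_\xi}$.

\begin{theorem}[{\cite[Theorem~2.2]{NNS}}]\label{thm:main}
Formula \eqref{eq:main} holds for all $w\in S_n$ and $1\le p\le k<n$.
Equivalently,
\[
 \Phi\bigl(\Sc{w}\star\Sc{c[k,p]}\bigr)=\Si{w}+\sum_{\pp\in\Pieri^k(w)}
 B_{k,p}(w,\pp;e^{\varepsilon})\,\Si{\End(\pp)t_{\qwt(\pp)}}.
\]
\end{theorem}

The second formula is the term-by-term image of \eqref{eq:main} under $\Phi$,
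so $\QG$ plays no further role.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two families of operators}
Let $y_1,\ldots,y_n$ be indeterminates, and let $V$ be the free module over
$\Z[[Q_1,\ldots,Q_{n-1}]][y_1,\ldots,y_n]$ with basis $\vv{w}$, $w\in S_n$.
For a path $\pp$, put $\vv{\pp}:=Q(\pp)\vv{\End(\pp)}$. Linear operators act on
$V$ \emph{from the right}, so a product of operators is read in the same order
as a path. For $a<b$ and $J\subseteq[n]$, define
\[
 \vv{w}\sx_{ab}:=
 \begin{cases}
  \vv{w\to w(a,b)}&\text{if this edge exists},\\
  0&\text{otherwise},
 \end{cases}
 \qquad
 \vv{w}\sZ_J:=\Bigl(\prod_{j\in J}y_{w(j)}\Bigr)\vv{w}.
\]
The length changes along $x\to x(a,b)\to x$ add up to zero, which gives
\begin{equation}\label{eq:square}
 (1+\sx_{ab})(1-\sx_{ab})=1-\sx_{ab}^2=
 \begin{cases}1-Q_a&\text{if }b=a+1,\\ 1&\text{otherwise}.\end{cases}
\end{equation}
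In particular, $1\pm\sx_{ab}$ is invertible. For $J\subseteq[r]$ and $r\le n$, put
\[
 \sU_J:=\upprod_{j\in J}\ \dnprod_{a<j,\ a\notin J}(1+\sx_{aj}),\qquad
 \sD^r_J:=\dnprod_{b\in[r]\setminus J}\ \upprod_{j<b,\ j\in J}(1-\sx_{jb}),\qquad
 \sF^r_J:=\sU_J\,\sZ_J\,\sD^r_J,
\]
where $\uparrow$ (resp., $\downarrow$) means that the index increases (resp.,
decreases) from left to right. The operators $\sF^n_J$ are modeled on the sums
in \cite[\S5.2]{MNS2} and \cite[\S3.1]{NNS}; we prove what we need about them.

Give $\pp\in\Pieri^k(w)$ the weight
\begin{equation}\label{eq:wt}
 \wt(\pp):=(-1)^{\ell(\pp)}\prod_{i=1}^k\omega_i(\pp),\qquad
 \omega_i(\pp):=
 \begin{cases}
  1+y_{w(i)}&\text{if }i\notin C(\pp),\\
  y_{w(i)}&\text{if }i\in C(\pp)\setminus T(\pp),\\
  -1&\text{if }i\in T(\pp).
 \end{cases}
\end{equation}
For $1\le k\le r\le n$, the two operators to be compared are defined by
\[
 \sE^r_k:=\sum_{J\subseteq[k]}\sF^r_J,\qquad
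 \vv{w}\sM^r_k:=\sum_{\substack{\pp\in\Pieri^k(w)\\ \text{all rows of $\pp$ are $\le r$}}}
 \wt(\pp)\vv{\pp}.
\]

\subsection{Three key propositions}

\begin{proposition}\label{prop:mult}
Put $\sY^r_J:=\sF^r_J\prod_j(1-Q_j)^{-1}$, where $j$ runs over the elements of
$J$ with $j+1\in[r]\setminus J$. Then $\sY^r_I\,\sY^r_J=\sY^r_{I\cup J}$ for
disjoint $I,J\subseteq[r]$.
\end{proposition}

\begin{proposition}\label{prop:paths}\leavevmode
\begin{enumerate}
\item A path whose edges all lie in one row has distinct labels if and only if
the sum of its drops is less than $n$.
\item In a $k$-Pieri chain, the column of the bottom of a descent is not used
by any later edge.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:EM}
For $1\le k\le r\le n$, we have $\sE^r_k=\sM^r_k$.
\end{proposition}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
Identify $\vv{w}$ with $\Sc{w}$, and let a bar denote the specialization
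$y_i=e^{\varepsilon_i}$. By \eqref{eq:chev}, $\bar\sF^n_{[j]}$ is a quantum
multiplication for $1\le j<n$; for $j=0$ and $j=n$ it is the identity. Hence
the invertible operators $\bar\sY^n_{[j]}$ are $QK_H(Fl_n)$-linear. By
Proposition~\ref{prop:mult}, so are the operators
$\bar\sY^n_{\{j\}}=(\bar\sY^n_{[j-1]})^{-1}\bar\sY^n_{[j]}$, and therefore so
are all the $\bar\sF^n_J$.

Now put $z_i=e^{-\varepsilon_i}$ and specialize $y_i=-u/z_i$ instead, with $u$
an indeterminate. Then $\sE^n_k$ becomes the $QK_H(Fl_n)$-linear operator
$\sum_{J\subseteq[k]}(-u)^{|J|}\bar\sF^n_J$. By Proposition~\ref{prop:EM},
\begin{equation}\label{eq:Sigma}
 \Sigma_w=\Sc{w}\star\Sigma_{\id},\qquad\text{where}\quad
 \Sigma_w:=\sum_{\pp\in\Pieri^k(w)}\wt(\pp)\,Q(\pp)\Sc{\End(\pp)}.
\end{equation}

We compute $\Sigma_{\id}$ from the edge criterion. A nonempty $k$-Pieri chain
from $\id$ begins with $(k,k+1)$, so it lies in row $k+1$. After the labels
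$(k,k+1),(k-1,k+1),\ldots,(j+1,k+1)$, it has reached
\[
 c[k,k-j]=[1,\ldots,j,\ j+2,\ldots,k+1,\ j+1,\ k+2,\ldots,n],
\]
and the only unused label in row $k+1$ that gives an edge is $(j,k+1)$, if
$j\ge1$. All these edges are Bruhat edges, and the chain ending at $c[k,k-j]$
has weight $-y_{j+1}\prod_{i\le j}(1+y_i)$. With $N_j(u):=\prod_{i=1}^j(1-u/z_i)$,
we get
\[
 \Sigma_{\id}=N_k+\sum_{j=0}^{k-1}(N_j-N_{j+1})\,\Sc{c[k,k-j]};
\]
compare the expansion of the $\lambda_y$-class in \cite[\S2.1]{FGLX}.

To isolate the term $j=m=k-p$, we use a variant of the functional $\Lambda_m$
of \cite{NNS}. For a polynomial $f(u)$, put
\[
 \Lambda(f):=-[t^0]\frac{f(1/t)}{N_{m+1}(1/t)}
 =-[t^0]\Bigl(f(1/t)\prod_{j=1}^{m+1}\frac{-tz_j}{1-tz_j}\Bigr).
\]
For $j\le m$, the quotient $N_j(1/t)/N_{m+1}(1/t)$ is a power series divisible
by $t$, so $\Lambda(N_j)=0$. For $j>m$, it is a polynomial in $1/t$ with
constant term $1$, so $\Lambda(N_j)=-1$. Thus
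$\Lambda(\Sigma_{\id})=\Sc{c[k,p]}-1$. On the other hand, at $u=1/t$,
\[
 \wt(\pp)=(-1)^{\ell(\pp)+k}\,t^{|T(\pp)|-k}\,
 \frac{\prod_{i\in[k]\setminus C(\pp)}(1-tz_{w(i)})}
      {\prod_{i\in[k]\setminus T(\pp)}z_{w(i)}},
\]
so $\Lambda(\wt(\pp))=B_{k,p}(w,\pp;z)$ by \eqref{eq:B}. Applying $\Lambda$ to
\eqref{eq:Sigma} gives \eqref{eq:main}. \qed

\section{Proof of Proposition~\ref{prop:mult}}\label{sec:mult}

The argument is the standard construction of commuting operators from a
solution of the Yang--Baxter equation; see \cite{Che,KM,LP}. For $a<b$, put
$\sR_{ab}:=1+\sx_{ab}$ and $\sR_{ba}:=\sR_{ab}^{-1}$. By
\cite[Corollary~4.4]{BFP}, $\sR_{ab}$ and $\sR_{cd}$ commute when $a,b,c,d$ are
distinct, and
\begin{equation}\label{eq:YB}
 \sR_{ab}\sR_{ac}\sR_{bc}=\sR_{bc}\sR_{ac}\sR_{ab}\qquad(a<b<c).
\end{equation}

Let $\sigma$ and $\tau$ be words that list the elements of $[r]$. Transform
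$\sigma$ into $\tau$ by exchanging adjacent letters, record $\sR_{ab}$ for each
exchange $\cdots ab\cdots\to\cdots ba\cdots$, and let $\sR(\sigma,\tau)$ be the
product of the recorded factors. The relations above match the Coxeter
relations of $S_r$, so this product depends only on $\sigma$ and $\tau$.
Let $\iota=12\cdots r$. We claim that
\begin{equation}\label{eq:Y}
 \sY^r_J=\sR(\iota,\alpha\beta)\,\sZ_J\,\sR(\beta\alpha,\iota)
\end{equation}
whenever the word $\alpha$ lists $J$ and the word $\beta$ lists $[r]\setminus J$.

An exchange $ab\to ba$ inside $\alpha$ or $\beta$ replaces $\sZ_J$ on the right
by $\sR_{ab}\sZ_J\sR_{ba}$. This equals $\sZ_J$, because the transposition of
$a$ and $b$ preserves $J$. So we may take $\alpha$ and $\beta$ increasing.
Moving the letters of $J$ to the left, smallest first, gives
$\sR(\iota,\alpha\beta)=\sU_J$. Moving the letters of $\beta$ to the right,
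largest first, shows that $\sR(\beta\alpha,\iota)$ is $\sD^r_J$ with each
$1-\sx_{jb}$ replaced by $\sR_{bj}$. Now \eqref{eq:Y} follows from
\eqref{eq:square}.

Finally, let $\alpha$, $\beta$, $\gamma$ list $I$, $J$,
$[r]\setminus(I\cup J)$, respectively. By \eqref{eq:Y},
\begin{align*}
 \sY^r_I\sY^r_J
 &=\sR(\iota,\alpha\beta\gamma)\,\sZ_I\,\sR(\beta\gamma\alpha,\iota)\cdot
   \sR(\iota,\beta\gamma\alpha)\,\sZ_J\,\sR(\gamma\alpha\beta,\iota)\\
 &=\sR(\iota,\alpha\beta\gamma)\,\sZ_{I\cup J}\,\sR(\gamma\alpha\beta,\iota)
  =\sY^r_{I\cup J},
\end{align*}
as required. \qed

\section{Proof of Proposition~\ref{prop:paths}}\label{sec:paths}

We use the cyclic symmetry of the edge criterion (cf.\ \cite{Pos2}). Given
$g\in[n]$, order the entries by $g+1<\cdots<n<1<\cdots<g$. Throughout this
section, entries are compared in this order, and positions in the usual one.
An edge $x\to x(a,b)$ \emph{wraps} if $x(a)>x(b)$. The edge criterion gives:
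\begin{itemize}
\item[(W0)] if the edge does not wrap, then no $x(i)$ with $a<i<b$ lies between
$x(a)$ and $x(b)$;
\item[(W1)] if it wraps, then $x(a)$ is the largest and $x(b)$ is the smallest
of $x(a),x(a+1),\ldots,x(b)$.
\end{itemize}

\subsection{Paths in one row}
Let the path start at $w$ and lie in row $b$, and take $g=w(b)$. The rank of
the entry in position $b$ starts at $n$ and stays in $[n]$. Each edge subtracts
its drop from this rank, and adds $n$ if it wraps. So the drops sum to less
than $n$ if and only if no edge wraps.

Suppose that no edge wraps. Then each edge leaves in its column an entry larger
than all later entries in position $b$. A second edge in that column would
wrap, so the labels are distinct.

Conversely, suppose that the labels are distinct and that $(c,b)$ is the first
edge to wrap. Until this edge, position $c$ holds $w(c)$, while the entry in
position $b$ goes from above $w(c)$ to below it. Let $(a,b)$ be the edge at
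which it passes $w(c)$. Then $c<a$ by (W0). This edge leaves an entry larger
than $w(c)$ in position $a$, where it remains. This contradicts (W1) for
$(c,b)$, and proves part~(1).

\subsection{Descents in a Pieri chain}
Part (2) is also used in \cite[\S4.3]{NNS}, where it is taken from
\cite[Lemma~A.1]{NS}. We deduce it from the following lemma.

\begin{lemma}\label{lem:wrap}
For every $g$, the columns of the wrapping edges of a $k$-Pieri chain are
strictly increasing.
\end{lemma}

\begin{proof}
Let $(a,b)$ wrap, and let $(c,b')$ be the next edge that wraps, so that
$a<b'\le b$. By (W1), just after $(a,b)$ the current vertex $x$ satisfies
\begin{equation}\label{eq:min}
 x(a)\text{ is the smallest of }x(a),x(a+1),\ldots,x(b').
\end{equation}
Any intermediate edge $(i,j)\ne(a,b')$ preserves \eqref{eq:min}. Indeed, it
does not wrap, and $i<b'\le j$. If $i>a$, it raises one of
$x(a+1),\ldots,x(b')$ or exchanges two of them. If $i=a$, it raises $x(a)$, but
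not past any of these entries, by (W0). If $i<a$, it can affect \eqref{eq:min}
only by lowering $x(b')$, and not past $x(a)$, again by (W0).

If $(a,b')$ is not an intermediate edge, then $x(a)<x(b')$ just before
$(c,b')$, and (W1) forces $a<c$. If it is, then just after it $x(b')$ is the
smallest of $x(a),\ldots,x(b')$. By (P1) and (P2), the next edge is $(i,b')$
with $i>a$. That edge wraps, so $c=i>a$.
\end{proof}

Now let $(a,b),(c,b)$ be a descent, and let $g$ be the entry that these two
edges carry from position $a$ to position $c$. Since $g$ is the largest entry,
$(a,b)$ wraps, and so would the next edge in column $c$. As $c<a$,
Lemma~\ref{lem:wrap} shows that there is no such edge. This proves
part~(2). \qed

\section{Proof of Proposition~\ref{prop:EM}}\label{sec:EM}

We use induction on $r$. For $r=1$, both operators equal $1+\sZ_{\{1\}}$.
Fix $r\ge2$.

For an operator $\sA$, define the \emph{height} of a term
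$f(y)\,Q_1^{d_1}\cdots Q_{n-1}^{d_{n-1}}\vv{v}$ of $\vv{w}\sA$ to be
$w(r)-v(r)+nd_{r-1}$. If $\pp$ is a path from $w$ with all rows $\le r$, then
the height of $\vv{\pp}$ is the sum of the drops of its edges in row $r$. In
the paths that occur in $\sF^r_J$ or $\sM^r_k$, these edges are consecutive and
have distinct labels. By Proposition~\ref{prop:paths}\,(1),
\begin{equation}\label{eq:low}
 \text{all terms of $\vv{w}\sF^r_J$, $\vv{w}\sE^r_k$, and $\vv{w}\sM^r_k$
 have height in $\{0,\ldots,n-1\}$.}
\end{equation}
Write $\sA\equiv\sB$ if $\vv{w}\sA$ and $\vv{w}\sB$ have the same terms of
height less than $n$, for every $w$. Let $\sA'$ be the operator for which
$\vv{w}\sA'$ is the coefficient of the first power of $y_{w(r)}$ in
$\vv{w}\sA$. Finally, put
\begin{equation}\label{eq:G}
 \sG:=1+\sF^r_{\{r\}}=1+(1+\sx_{r-1,r})\cdots(1+\sx_{1r})\,\sZ_{\{r\}}.
\end{equation}
Thus $\vv{w}\sG=\sum_{\dd}\gamma(\dd)\vv{\dd}$, where $\dd$ runs over the paths
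from $w$ with labels $(a_1,r),\ldots,(a_s,r)$ such that $s\ge0$ and
$a_1>\cdots>a_s$, and
\begin{equation}\label{eq:gamma}
 \gamma(\dd)=1+y_{w(r)}\quad\text{if }s=0,\qquad
 \gamma(\dd)=y_{w(a_s)}\quad\text{if }s>0.
\end{equation}

\subsection{The recursion for \texorpdfstring{$\sE^r_k$}{E}}

\begin{lemma}\label{lem:E}
We have $(\sG\sE^r_k)'\equiv\sE^{r-1}_k$ for $k<r$, and
$\sG\sE^r_{r-1}\equiv\sE^r_r$.
\end{lemma}

\begin{proof}
Let $J\subseteq[r-1]$. By Proposition~\ref{prop:mult}, $\sF^r_{\{r\}}\sF^r_J$
equals $\sF^r_{J\cup\{r\}}$ or $(1-Q_{r-1})\sF^r_{J\cup\{r\}}$. Since $Q_{r-1}$
raises heights by $n$,
\[
 \sG\sE^r_k\equiv\sum_{J\subseteq[k]}\bigl(\sF^r_J+\sF^r_{J\cup\{r\}}\bigr).
\]
For $k=r-1$, this is the second assertion. For the first, note that $\sU_J$
does not move the entry $w(r)$, so $y_{w(r)}$ does not occur in
$\vv{w}\sF^r_J$. In
\[
 \sF^r_{J\cup\{r\}}=\sU_J\Bigl(\,\dnprod_{a<r,\ a\notin J}(1+\sx_{ar})\Bigr)
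 \sZ_{J\cup\{r\}}\,\sD^{r-1}_J,
\]
the first factor $\sx_{ar}$ chosen, if there is one, moves $w(r)$ to the
position $a\notin J\cup\{r\}$, and it is still there when $\sZ_{J\cup\{r\}}$
acts. So $y_{w(r)}$ occurs exactly in the terms where no $\sx_{ar}$ is chosen.
Hence $(\sF^r_{J\cup\{r\}})'=\sF^{r-1}_J$.
\end{proof}

\subsection{The recursion for \texorpdfstring{$\sM^r_k$}{M}}
The cancellation below is of the kind used to enumerate words by their runs
\cite{Ges}.

\begin{lemma}\label{lem:M}
We have $(\sG\sM^r_k)'\equiv\sM^{r-1}_k$ for $k<r$, and
$\sG\sM^r_{r-1}\equiv\sM^r_r$.
\end{lemma}

\begin{proof}
Fix $w$, and put $\eta_0=y_{w(r)}$. We have
\begin{equation}\label{eq:pairs}
 \vv{w}\sG\sM^r_k=\sum_{(\dd,\pp)}\gamma(\dd)\wt(\pp)\vv{\dd\pp},
\end{equation}
where $\dd$ is as in \eqref{eq:gamma}, the chain $\pp\in\Pieri^k(\End(\dd))$
has all rows $\le r$, and $\dd\pp$ is the concatenation. If $s>0$, then $\dd$
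moves $w(r)$ to position $a_1$. So a pair contributes to the coefficient of
$\eta_0$ in height less than $n$ exactly when
\begin{equation}\label{eq:relevant}
 \text{$\dd\pp$ has distinct labels, and either $s=0$ or
 $a_1\in[k]\setminus T(\pp)$;}
\end{equation}
here we used Proposition~\ref{prop:paths}\,(1) and \eqref{eq:wt}.

\smallskip
\emph{Condition \eqref{eq:relevant} holds if and only if $\dd\pp$ is a
$k$-Pieri chain.} The ``if'' part follows from (P0) and (P2). Conversely,
\eqref{eq:relevant} gives (P0) and (P1) for $\dd\pp$. Cut $\dd\pp$ off just
after the first edge of $\pp$ with column in $\{a_2,\ldots,a_s\}$, if there is
such an edge. In the resulting path, a nonfinal edge that repeats a column
belongs to $\pp$, and it either has column $a_1$ or repeats a column within
$\pp$. In neither case is it the top of a descent, so the resulting path is a
$k$-Pieri chain. By Proposition~\ref{prop:paths}\,(2), none of
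$a_2,\ldots,a_s$ recurs in it. Hence no cut was made, and $\dd\pp$ is a
$k$-Pieri chain.

\smallskip
We now group these pairs by the chain $\qq=\dd\pp$. If $\qq$ has no edge in row
$r$, then $s=0$ and the coefficient of $\eta_0$ is $\wt(\qq)\vv{\qq}$. These
terms add up to $\vv{w}\sM^{r-1}_k$.

Otherwise, let $(a_1,r),\ldots,(a_h,r)$ be the longest initial part of $\qq$ in
row $r$ with $a_1>\cdots>a_h$. There is one pair $(\dd_s,\pp_s)$ for each
$s=0,\ldots,h$. Put $\eta_j=y_{w(a_j)}$ and
$\pi_j=(1+\eta_1)\cdots(1+\eta_j)$, with $\pi_0=1$. The path $\dd_s$ moves
$w(r),w(a_1),\ldots,w(a_{s-1})$ to the positions $a_1,\ldots,a_s$, and changes
no other position in $[k]$. By (P2) and Proposition~\ref{prop:paths}\,(2),
\[
 \omega_{a_j}(\pp_s)=
 \begin{cases}
  \eta_0\text{ or }1+\eta_0&\text{if }1=j\le s,\\
  1+\eta_{j-1}&\text{if }1<j\le s,\\
  -1&\text{if }s<j<h,\\
  \eta_h&\text{if }s<j=h.
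 \end{cases}
\]
The other factors $\omega_i(\pp_s)$ do not depend on $s$ or involve $\eta_0$.
Let $\kappa$ be their product, multiplied by $(-1)^{\ell(\qq)-h}\eta_h$. The
coefficient of $\eta_0$ in $\gamma(\dd_s)\wt(\pp_s)$ is then
\[
 -\kappa\quad(s=0),\qquad
 -\kappa\,\eta_s\pi_{s-1}=\kappa(\pi_{s-1}-\pi_s)\quad(0<s<h),\qquad
 \kappa\,\pi_{h-1}\quad(s=h).
\]
The sum over $s$ telescopes to zero, which proves the first assertion.

If $k=r-1$, then all edges in \eqref{eq:pairs} lie in row $r$. In a term of
height less than $n$ the labels are distinct, so $s=0$ or $a_1\notin C(\pp)$.
Each such term is therefore $1+\eta_0$ times its coefficient of $\eta_0$. By
the first assertion, these terms add up to
$(1+\eta_0)\vv{w}\sM^{r-1}_{r-1}=\vv{w}\sM^r_r$.
\end{proof}

\subsection{Comparison of the two recursions}
Let $k<r$, and put $\sA=\sE^r_k-\sM^r_k$. By Lemmas~\ref{lem:E}
and~\ref{lem:M} and the induction hypothesis, $(\sG\sA)'\equiv0$. Suppose that
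$\sA\ne0$. Let $\delta$ be the least height of a nonzero term in any of the
$\vv{w}\sA$, and choose $w$ attaining it. By \eqref{eq:low}, $\delta<n$. In
\[
 \vv{w}\sG\sA=(1+y_{w(r)})\vv{w}\sA+\sum_{\dd\ \text{nonempty}}\gamma(\dd)\vv{\dd}\sA,
\]
every term of the last sum has height greater than $\delta$, because heights
add and drops are positive. Also, $y_{w(r)}$ does not occur in $\vv{w}\sA$,
since $k<r$. So $\vv{w}(\sG\sA)'$ and $\vv{w}\sA$ have the same nonzero part of
height $\delta$, a contradiction. Hence $\sE^r_k=\sM^r_k$ for all $k<r$.

For $k=r$, the two lemmas now give
$\sE^r_r\equiv\sG\sE^r_{r-1}=\sG\sM^r_{r-1}\equiv\sM^r_r$, and so
$\sE^r_r=\sM^r_r$ by \eqref{eq:low}. This completes the induction. \qed

\end{document}
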